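\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{defi}{Definition}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\claw}{\xrightarrow{(d)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title[Limit laws for general bucket increasing trees]{Limit laws for general families of bucket increasing trees: the phase change is exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random bucket increasing trees with arbitrary bucket size $b$ and general weights, without assuming a growth process. For bucket recursive trees, Mahmoud and Smythe found that the central limit theorem for the node types holds for $b\le 26$ and fails beyond. We show that such a failure is exceptional. For every $b$ and every regular degree-weight generating function, in particular every polynomial, the central limit theorem holds for Lebesgue-almost all bucket weights.

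\smallskip

This rests on two general results on additive functionals with a bounded toll. The first is a law of large numbers that needs no regularity. The second is a necessary and sufficient condition for Gaussian fluctuations of order $\sqrt n$ in regular families. The condition holds for all bounded tolls when $b\le3$, which covers ordinary increasing trees and increasing diamonds. For the classical degree weights and any $b$, it holds for all bounded tolls outside one null set of bucket weights.
\end{abstract}

\maketitle

\section{Introduction}
In an \emph{increasing tree} the labels grow along every path leaving the root. In a \emph{bucket increasing tree} a node holds up to $b$ labels, and only full nodes have children. Mahmoud and Smythe~\cite{MS} introduced the first family of this kind, the bucket recursive trees. Kuba and Panholzer~\cite{KP10,KP20} developed a general model, in which a family is given by a degree-weight generating function $\varphi$ and by bucket weights $\psi_1,\dots,\psi_{b-1}$. Its generating function solves $T^{(b)}=\varphi(T)$.

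\smallskip

Essentially three families can be generated by a \emph{growth process}: bucket recursive trees, $(b,d)$-ary increasing trees and $(b,\alpha)$-plane oriented recursive trees~\cite{KP20,KP22}. For these $T$ is explicit and the node types form a P\'olya urn. Their best known feature is a \emph{phase change}. In bucket recursive trees the numbers of nodes of each capacity satisfy the usual central limit theorem only for $b\le26$~\cite{MS,Janson}. The same happens beyond $m=26$ for $m$-ary search trees~\cite{CH,FK}, which have the shape of $(m-1,2)$-ary increasing trees. General limit theorems for fringe subtrees and additive functionals are known for several models with a growth rule or a splitting rule; see~\cite{HJ,HJS,RW,HIJ}.

\smallskip

Much less is known about the other families of the model. Bergeron, Flajolet and Salvy~\cite{BFS} analyzed polynomial $\varphi$ for $b=1$. The case $b=2$ arises for increasing diamonds~\cite{Diamonds,KP20} and for histories of B-trees~\cite{BW}. In these two cases the differential equation can be integrated. For larger $b$ it cannot, and its solutions need not even behave like a power at the singularity: for every $b\ge12$ some equations $y^{(b)}=y^k$ have solutions whose blow-up has an oscillating amplitude~\cite{Kozlov,AV}. We know of no limit theorem for general weights with $b\ge3$. In particular, it has been unclear whether the phase change is caused by large buckets or by the special weights of the growth processes.

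\smallskip

We settle this question and provide a limit theory for the general model. First, every additive functional with a bounded toll obeys a law of large numbers, with no condition on the behavior of $\varphi$ at its singularity (Theorem~\ref{thm:lln}). Second, suppose that $\varphi$ is \emph{regular}, a condition met by all polynomials and by the three growth processes. Then the fluctuations are either Gaussian on the scale $\sqrt n$ or of larger order, and an integral involving only the expected values decides which (Theorem~\ref{thm:clt}). Third, and this is our main result, \emph{for every bucket size the node types are asymptotically normal for almost all bucket weights} (Theorem~\ref{thm:ae}). For the classical degree weights this extends to all bounded tolls at once, and for $b\le3$ no weights are exceptional (Theorem~\ref{thm:all}). Thus the bucket recursive trees with $b\ge27$ sit at a critical point of the model. Almost every change of their bucket weights, however small, restores the Gaussian law, with a variance that diverges as the change tends to zero.

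\smallskip

We never solve the differential equation. After normalization, the equations for means and variances become the equations of a Markov chain on a cycle of length $b$. Convexity in the weights then forces the variance to be linear almost everywhere, as it does for the susceptibility in statistical mechanics. Our trees of random size are Boltzmann models in the sense of~\cite{BRS}. To return to a fixed size we adapt two devices from conditioned limit theorems: splitting into two parts, due to Le Cam~\cite{LeCam}, and partial Fourier inversion, as in Holst~\cite{Holst}.

\subsection{Notation}
We write $x^{\underline k}$ and $x^{\overline k}$ for falling and rising factorials, and $\claw$ for convergence in distribution. The positive constants $c,C,\delta$ may change from line to line and depend only on the family, unless the context says otherwise. The relation $F\asymp G$ means $cG\le F\le CG$. For $v=(v_0,\dots,v_{b-1})$ let $|v|=\max|v_j|$ and $\osc v=\max v_j-\min v_j$. We put $\one=(1,\dots,1)$ and $\ee=(0,\dots,0,1)$.

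\section{Description of the tree families and their parameters}
\subsection{The random tree model}
We use the model of~\cite{KP10,KP20}. A \emph{bucket tree} $\tau$ is a rooted ordered tree whose nodes have capacities in $\{1,\dots,b\}$, all internal nodes having capacity $b$. Its size $|\tau|$ is the sum of the capacities. A node of capacity $k<b$ has weight $\psi_k\ge0$, and a node of capacity $b$ and out-degree $k$ has weight $\varphi_k\ge0$. The weight $w(\tau)$ is the product of the node weights. An increasing labelling fills the nodes with the labels $1,\dots,|\tau|$ so that they increase within nodes and along paths from the root.

Let $T_n$ be the total weight of the labelled trees of size $n$. The \emph{random tree} $\boldsymbol\tau_n$ is one of them, chosen with probability proportional to its weight. With $t_n=T_n/n!$, $T(z)=\sum t_nz^n$ and $\varphi(t)=\sum\varphi_kt^k$, the decomposition at the root gives
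\begin{equation}\label{eq:ode}
T^{(b)}=\varphi(T),\qquad T(0)=0,\qquad T^{(k)}(0)=\psi_k\quad(1\le k<b).
\end{equation}
Let $R$ and $\rho$ be the radii of convergence of $\varphi$ and $T$. Throughout we assume that
\[
R>0,\qquad \varphi_0>0,\qquad \varphi_d>0\text{ for some }d\ge2,\qquad T_n>0\text{ for all large }n.
\]

\begin{remark}\label{rem:sizes}
Let $b\ge2$ and let all $\psi_k$ be positive. Trees with $i$ internal nodes, all of out-degree $d$, have $L=i(d-1)+1$ leaves and realize every size in $[ib+L,ib+bL]$. For large $i$ consecutive intervals overlap. So the last assumption is automatic, and the size does not determine the number of nodes.
\end{remark}

\begin{defi}[Regular degree weights]
Put $q=\varphi\varphi''/(\varphi')^2$. We call $\varphi$ \emph{regular} if
\[
\lim_{t\uparrow R}\varphi(t)=\infty\qquad\text{and}\qquad\limsup_{t\uparrow R}q(t)<\frac b{b-1},
\]
where the last bound is $\infty$ for $b=1$.
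\end{defi}

\begin{example}[Polynomial and classical degree weights]\label{ex:classical}
A polynomial of degree $d\ge2$ is regular, since $q\to1-1/d$. We call \emph{classical} the functions
\[
c_1(1+c_2t)^d\quad(d=2,3,\dots),\qquad c_1e^{c_2t},\qquad c_1(1-c_2t)^{-a}\quad(a>b-1),
\]
with $c_1,c_2>0$. For them $q$ is the constant $b/(b+\kappa)$, where $\kappa=b/(d-1)$, $0$ and $-b/(a+1)$, respectively. As $\kappa>-1$, they are regular. The three growth processes have classical $\varphi$ and one particular choice of the $\psi_k$; see \cite[Theorem~1]{KP20}.
\end{example}

\subsection{Additive functionals}
\begin{defi}[Additive functionals and node statistics]
Let $f$ be a bounded real function of unlabelled bucket trees, called the \emph{toll}. Its \emph{additive functional} is $X(\tau)=\sum_{v}f(\tau_v)$, where $\tau_v$ consists of the node $v$ and its descendants. We write $X_n=X(\boldsymbol\tau_n)$. The \emph{type} of a node is the pair of its capacity and out-degree. We call $X$ a \emph{node statistic} if $f$ depends only on the type of the root and is constant outside finitely many types.
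\end{defi}

The number $N_{n,k}$ of nodes of capacity $k$ is a node statistic, and so are the number of nodes and the size. Other bounded tolls count fringe subtrees of a given shape, or protected nodes. The series $U(z)=\sum t_n\E(X_n)z^n$ satisfies
\begin{equation}\label{eq:U}
U^{(b)}=\varphi'(T)U+\gamma\,\varphi(T),\qquad|\gamma(z)|\le\sup|f|\quad(0<z<\rho),
\end{equation}
where the two terms come from the branches and from the toll at the root.

\section{A law of large numbers for arbitrary weights}
\subsection{The generating functions approach}
\begin{lemma}\label{lem:rho}
We have $0<\rho<\infty$, $t_n^{1/n}\to1/\rho$, and $T(z)\uparrow R$ as $z\uparrow\rho$.
\end{lemma}
\begin{proof}
Cauchy's existence theorem gives $\rho>0$. Next we use Fekete's argument. Let $h=(d-1)b$. Trees whose root has $d$ branches, the last $d-2$ being leaves of capacity $b$, show that $t_{m+n+h}\ge c(m+n+h)^{-b}t_mt_n$. So $a_n=\log t_{n-h}$ satisfies $a_{m+n}\ge a_m+a_n-(b+1)\log(m+n)$ for large $m,n$. For $K=2b+2$ and large $m$ it follows that
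\[
a_{\ell m}\ge\ell(a_m-K\log m)+K\log(\ell m)\qquad(\ell\ge1),
\]
by induction, splitting $\ell$ into two parts that are at least $\ell/3$. Writing $n=\ell m+r$ with $m\le r<2m$, we get $\liminf a_n/n\ge(a_m-K\log m)/m$. Hence $a_n/n$ converges and $\rho<\infty$.

By~\eqref{eq:ode}, $T(\rho-)\le R$. If the inequality were strict, then $T,\dots,T^{(b)}$ would have finite limits at $\rho$, and~\eqref{eq:ode} would continue $T$ analytically through $\rho$. This contradicts Pringsheim's theorem.
\end{proof}

Multiplying each $\psi_k$ by $\rho^k$ and $\varphi$ by $\rho^b$ turns $T(z)$ into $T(\rho z)$ and affects neither the random trees nor regularity. Theorems are stated for general $\rho$. Otherwise, until the end of Section~\ref{sec:clt}, \emph{we assume $\rho=1$, take $\frac12\le z<1$ and write $s=1-z$.}

Put $r_j=T^{(j+1)}/T^{(j)}$. If $G$ has non-negative coefficients, then $zG'/G$ increases by the Cauchy--Schwarz inequality; equivalently, $G''/G'\ge G'/G-1/z$. Thus, for each $j\ge0$,
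\begin{equation}\label{eq:order}
r_j\ge c,\qquad r_j\le r_{j+1}+2\le Cr_{j+1}.
\end{equation}
Define a matrix $Q(z)$ by $(Qv)_j=r_{j+1}(v_{j+1}-v_j)$ for $0\le j<b$, where $v_b$ means $v_0$. Since $r_b=\varphi'(T)T'/\varphi(T)$, equation~\eqref{eq:U} becomes
\begin{equation}\label{eq:eta}
\eta'=Q\eta+\gamma\,\ee,\qquad\text{where }\eta_j=U^{(j)}/T^{(j+1)}\quad(0\le j<b).
\end{equation}
Let $\Phi(z,y)$, $y\le z$, be the propagator of $v'=Qv$. It is the transition matrix of a Markov chain on $\mathbb Z/b\mathbb Z$ that runs from time $z$ down to time $y$ and jumps from $j$ to $j+1$ at rate $r_{j+1}$. The solutions of $v'=Qv+h$ satisfy
\begin{equation}\label{eq:duhamel}
v(z)=\Phi(z,x)v(x)+\int_x^z\Phi(z,y)h(y)\,dy.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $v'=Qv+h$ with $\int^1|h|<\infty$. Then $v$ is bounded and $v_0(z)$ converges as $z\uparrow1$. If $T'(1-)=\infty$, all components of $v$ converge to the same limit.
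\end{lemma}
\begin{proof}
As $\Phi$ is stochastic, $|v(z)-\Phi(z,x)v(x)|\le\int_x^1|h|$, so $v$ is bounded. If $T'(1-)<\infty$, then $r_1$ is integrable, and hence so is $v_0'$. Otherwise use $\log T'$ as time. The chain then leaves state $0$ at rate $1$ and, by~\eqref{eq:order}, every other state at rate at least $c$. From any state it is therefore in state $0$ after one unit of time with probability at least $c'>0$. So $\osc\Phi(z,x)v(x)\to0$. The maximum of $\Phi(z,x)v(x)$ decreases in $z$ and its minimum increases, so this vector tends to a multiple of $\one$. Now let $x\uparrow1$.
\end{proof}

\subsection{Concentration of additive functionals}
\begin{theorem}[Law of large numbers]\label{thm:lln}
For every family and every bounded toll the limit
\[
\mu=\lim_{z\uparrow\rho}\frac{U(z)}{zT'(z)}
\]
exists. For every $\eps>0$ there is $c_\eps>0$ with $\P\{|X_n-\mu n|>\eps n\}\le e^{-c_\eps n}$ for all large $n$.
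\end{theorem}

\begin{remark}
In particular, the frequency of every fringe subtree converges. No mass escapes to large subtrees. Indeed, for the indicator toll of $\{|\tau|>M\}$, equation~\eqref{eq:duhamel} gives $\mu\le|\eta(x)|+1-x$, and $\eta(x)\to0$ as $M\to\infty$ for fixed $x$. So every family has an asymptotic fringe distribution in the sense of Aldous~\cite{Aldous}.
\end{remark}

\begin{proof}
The limit exists by Lemma~\ref{lem:limit}. The size has $U=zT'$. Passing to a multiple of $X-\mu|\tau|$, we may assume that $\mu=0$ and $|f|\le1$. Fix $\eps>0$. For $x\in(1-\eps,1)$ close to $1$, the polynomial
\[
\Pi(z)=\sum_{j=0}^{b-1}\big(\eps-\eta_j(x)\big)T^{(j+1)}(x)\frac{(z-x)^j}{j!}
\]
is positive on $[x,1]$. If $T'(1-)=\infty$, this holds because $\eta(x)\to0$. Otherwise Taylor's formula gives $\Pi(z)\ge(\eps-\eta_0(x))T'(x)-C(T'(1-)-T'(x))$, and $\eta_0(x)\to0$. Fix such an $x$.

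For small $\theta>0$ let $T_\theta(z)=\sum t_n\E(e^{\theta X_n})z^n$. Since $|X_n|\le n$,
\[
T_\theta^{(j)}(x)=T^{(j)}(x)+\theta\eta_j(x)T^{(j+1)}(x)+O(\theta^2)\qquad(j<b).
\]
Every partial sum $P$ of $T_\theta$ satisfies $P^{(b)}\le e^\theta\varphi(P)$ coefficientwise. We compare it with
\[
G(z)=T\big(x+\eps\theta+e^\theta(z-x)\big),\qquad x\le z<1-2\eps\theta.
\]
This function is finite, $G^{(b)}\ge e^\theta\varphi(G)$, and $G^{(j)}(x)\ge T^{(j)}(x)+\eps\theta T^{(j+1)}(x)$. At $z=x$, and as long as $P\le G$ on $[x,z]$, Taylor's formula gives $G(z)-P(z)\ge\theta\Pi(z)-O(\theta^2)>0$, uniformly in $P$. So $P$ never reaches $G$, and $T_\theta(1-3\eps\theta)<\infty$. By Lemma~\ref{lem:rho}, $\E e^{\theta X_n}\le e^{4\eps\theta n}$ for a fixed small $\theta$ and large $n$. Hence $\P\{X_n>5\eps n\}\le e^{-\eps\theta n}$. The same applies to $-X$.
\end{proof}

\section{Variances and total weights in regular families}
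In this section $\varphi$ is regular. We put $A=T'$ and $B=\varphi'(T)$, so that $A^{(b)}=BA$, and we write $q$ for $q(T(z))$.

\subsection{Growth on the real axis}
\begin{lemma}\label{lem:growth}
We have $q\asymp1$, $B\asymp s^{-b}$, $r_j\asymp1/s$ for each $j\ge1$, and $r_0\le\frac23r_b$ near $z=1$. For $G\in\{A,B\}$, each $k\ge0$ and all $K\ge1$,
\begin{equation}\label{eq:doubling}
G^{(k)}\asymp s^{-k}G,\qquad K^\delta\le\frac{G(1-s/K)}{G(1-s)}\le K^C.
\end{equation}
\end{lemma}
\begin{proof}
The function $M(t)=t\varphi'(t)/\varphi(t)$ increases. Its limit at $R$ is at least $2$: for $R=\infty$ because $\varphi_d>0$, and for $R<\infty$ because $\varphi$ is unbounded. Now $r_b/r_0=M(T)$, and $q\ge1-1/M(T)$ by Cauchy--Schwarz. This proves the claims on $r_0$ and $q$.

Put $\omega=B^{1/b}$ and $w=r_b/\omega$. Since $r_1\cdots r_b=\omega^b$, the inequalities~\eqref{eq:order} give $r_1\le C\omega$ and $w\ge c$. Logarithmic differentiation yields $\omega'/\omega=qr_b/b$ and $r_b'/r_b=r_1+(q-1)r_b$. By regularity, near $z=1$,
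\[
\frac{w'}w=r_1-\Big(1-\frac{b-1}b\,q\Big)r_b\le\omega\,(C-cw).
\]
So $w$ is bounded. Then $r_1,\dots,r_b$ are all $O(\omega)$ and have product $\omega^b$, so each is $\asymp\omega$. Moreover $-(1/\omega)'=qw/b\asymp1$, and $\omega\to\infty$ by Lemma~\ref{lem:rho}. Hence $\omega\asymp1/s$.

Thus $G'/G\asymp1/s$ for $G=A,B$, which integrates to the second part of~\eqref{eq:doubling}. The upper bound in the first part follows from $G^{(k)}(z)(s/2)^k/k!\le G(z+s/2)$. The lower bound follows by iterating $G''/G'\ge G'/G-2$. Taking $G=A$ also gives $r_j\asymp1/s$ for $j>b$.
\end{proof}

\subsection{Marked trees of random size}
For $0\le j\le b+1$ define a law $\P_{j,z}$ as follows. Choose the size $n$ with probability $n^{\underline j}t_nz^{n-j}/T^{(j)}(z)$ and take the tree $\boldsymbol\tau_n$. Give the labels $1,\dots,j$ the \emph{mark} $1$. The labels $j+1,\dots,n$ receive as marks $n-j$ independent uniform points of $(0,z)$, in decreasing order. A marked tree then has density $w(\tau)/T^{(j)}(z)$ with respect to Lebesgue measure on the marks.

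Fix $x\in[\frac12,1)$ and let $z\ge x$. A label is \emph{early} if its mark exceeds $x$. A node is \emph{closed} if it holds $b$ early labels. It is \emph{open} if it is not closed and is the root or a child of a closed node. The \emph{top} $\cG$ is the ordered tree of closed and open nodes, together with the number $j(v)<b$ of early labels in each open node $v$. As the density is a product over the nodes, we have three decompositions.
\begin{enumerate}
\item[(B1)] Under $\P_{b,z}$ the root degree $K$ has generating function $u\mapsto\varphi(uT)/\varphi(T)$. Given $K$, the branches are independent with law $\P_{0,z}$.
\item[(B2)] Under $\P_{b+1,z}$ the branch containing label $b+1$ has law $\P_{1,z}$ and is independent of the other branches. Their number $K^*$ has generating function $u\mapsto\varphi'(uT)/\varphi'(T)$. Given $K^*$, they are independent with law $\P_{0,z}$.
\item[(B3)] Under each $\P_{j,z}$, given $\cG$, the shapes of the subtrees $\tau_v$ at the open nodes are independent, with laws given by $\P_{j(v),x}$.
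\end{enumerate}

\begin{defi}[$x$-additive functionals]
Let $Z=O(|\tau|)$ depend only on the shape and on the number of early labels in each node. We call $Z$ \emph{$x$-additive} with bound $\Gamma$ if, whenever the root is closed, $Z$ is the sum of its values on the branches plus a term $g$ with $|g|\le\Gamma$.
\end{defi}

Additive functionals with a bounded toll are $x$-additive for every $x$. For an $x$-additive $Z$ and $z\ge x$, put $m_j=\E_{j,z}Z$ for $0\le j\le b$, and
\[
\eta_j=\frac{m_j}{r_j},\qquad D_j=\frac{\Var_{j,z}Z}{r_j},\qquad\Delta_j=(m_{j+1}-m_j)^2\qquad(0\le j<b).
\]
For $Z=X$ this $\eta$ is the one in~\eqref{eq:eta}.

\subsection{The variance equation}
Conditioning on the mark of label $j+1$ gives $(T^{(j)}\E_{j,z}Z^k)'=T^{(j+1)}\E_{j+1,z}Z^k$ for $j<b$ and $k=1,2$. Therefore
\[
\big(T^{(j)}\Var_{j,z}Z\big)'=T^{(j+1)}\big(\Var_{j+1,z}Z+\Delta_j\big).
\]
Since $D_j=T^{(j)}\Var_{j,z}Z/T^{(j+1)}$, this says
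\begin{equation}\label{eq:D}
D'=QD+\Delta+\mathcal E\,\ee,\qquad\mathcal E=\Var_{b,z}Z-r_bD_0.
\end{equation}
In (B1) we have $\E K=r_b/r_0$ and $\E K^2=q(\E K)^2+\E K\le C(\E K)^2$. Under $\P_{b,z}$ the sum $\Sigma=Z-g$ over the branches thus satisfies
\begin{equation}\label{eq:Sigma}
\E\Sigma=r_b\eta_0,\qquad0\le\Var\Sigma-r_bD_0=m_0^2\Var K\le C\eta_0^2/s^2.
\end{equation}
Also $|\Var_{b,z}Z-\Var\Sigma|\le2\Gamma\sqrt{\Var\Sigma}+\Gamma^2\le\sqrt s\,\Var\Sigma+2\Gamma^2/\sqrt s$. Hence
\begin{equation}\label{eq:E}
-\frac{C(D_0+\Gamma^2)}{\sqrt s}\le\mathcal E\le\frac{C(D_0+\Gamma^2)}{\sqrt s}+\frac{C\eta_0^2}{s^2}.
\end{equation}
Here we used only $\Var g\le\Gamma^2$. Next, $m_b-m_0=(r_b-r_0)\eta_0+\E_{b,z}g$, and $r_b-r_0\asymp1/s$ near $z=1$. Together with $m_j=r_j\eta_j$ and Lemma~\ref{lem:growth}, this gives
\begin{equation}\label{eq:Delta}
|\Delta|\le C\big(|\eta|^2/s^2+\Gamma^2\big),\qquad\text{and, near $z=1$,}\qquad|\eta|^2/s^2\le C\big(|\Delta|+\Gamma^2\big).
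\end{equation}
For the second inequality one bounds $|\eta_0|/s$ first, and then uses $|m_j|\le|m_0|+b|\Delta|^{1/2}$.

For a bounded toll, and general $\rho$, we now set $\widetilde U=U-\mu zT'=\sum t_n(\E X_n-\mu n)z^n$ and
\begin{equation}\label{eq:J}
J(X)=\sum_{j=0}^{b-1}\int_{\rho/2}^{\rho}\bigg(\frac{\widetilde U^{(j)}(z)}{(\rho-z)T^{(j+1)}(z)}\bigg)^2dz,\qquad
V(z)=\min_{j<b}\,\min_{\lambda\in\R}\frac{\Var_{j,z}(X-\lambda|\tau|)}{\rho\,r_j(z)}.
\end{equation}
The functionals with $J<\infty$ form a vector space. Rescaling to $\rho=1$ multiplies $J$ by a constant and turns $V(z)$ into $V(\rho z)$.

\begin{lemma}\label{lem:var}
\textup{(i)} For every $x$-additive $Z$ and $z\ge x$, with $C$ independent of $x$ and $Z$,
\[
|D(z)|\le C\Big(|D(x)|+\int_x^z\frac{|\eta(y)|^2}{(1-y)^2}\,dy+\Gamma^2\sqrt{1-x}\Big).
\]
\textup{(ii)} For $j<b$ we have $\Var_{j,z}|\tau|\asymp r_j/s$.

\noindent\textup{(iii)} If $\mu=0$ and $J(X)<\infty$, then for $Z=X$ all $D_j(z)$ have a common finite limit $\sigma^2$ as $z\uparrow1$. Moreover $|\eta|^2/s\to0$ and $s|\Delta|\to0$.

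\noindent\textup{(iv)} If $J(X)=\infty$, then $V(z)\to\infty$.
\end{lemma}
\begin{proof}
(i) Apply~\eqref{eq:duhamel} to~\eqref{eq:D} and insert the upper bounds for $\mathcal E$ and $\Delta$. Since $s^{-1/2}$ is integrable, Gronwall's inequality gives the claim.

(iii) By (i), $D$ is bounded. So $\Delta+\mathcal E\ee$ is integrable, and Lemma~\ref{lem:limit} applies, because $T'(1-)=\infty$ by~\eqref{eq:doubling}. By~\eqref{eq:duhamel}, $|\eta(z)|\le|\eta(y)|+\Gamma s$ for $z-s\le y\le z$. Averaging the square over these $y$ gives $|\eta(z)|^2/s\le C\int_{z-s}^z|\eta(y)|^2(1-y)^{-2}dy+2\Gamma^2s\to0$. The last claim follows from~\eqref{eq:Delta}.

(ii) and (iv). Let $Z=X-\lambda|\tau|$ with $|f|\le1$ and $\mu=0$. Then $\Var g\le1$ for every $\lambda$. Let $\widehat Q$ be $Q$ with $r_b$ replaced by $r_b-C/\sqrt s$, where $C$ is the constant in~\eqref{eq:E}. The vector $\widehat D=D+\one$ satisfies, componentwise,
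\[
\widehat D'\ge\widehat Q\widehat D-Cs^{-1/2}\widehat D+\Delta.
\]
On some interval $[z_0,1)$ all rates of $\widehat Q$ are $\asymp1/s$. So all entries of its propagator from $y$ to $z$ are at least $c$ when $1-z=(1-y)/2$, and hence also for larger $z$. The integrating factor for $Cs^{-1/2}$ is bounded. Consequently, for $2z-1\ge z_0$ and uniformly in $\lambda$,
\begin{equation}\label{eq:lower}
\min_jD_j(z)+1\ge c\,I_z(\lambda),\qquad I_z(\lambda)=\int_{z_0}^{2z-1}\sum_j\Delta_j(y)\,dy.
\end{equation}
For the size, $\eta_j=z+j/r_j\to1$, so $|\Delta|\ge c/s^2$ near $1$ by~\eqref{eq:Delta}. Now (ii) follows from~\eqref{eq:lower} with $f=0$, $\lambda=-1$, and from (i).

Let $J(X)=\infty$. Then $\int^1|\eta|^2/s^2=\infty$ for every $\lambda$: for $\lambda=0$ by assumption, and otherwise because $\eta\to-\lambda\one$. By~\eqref{eq:Delta}, $I_z(\lambda)\uparrow\infty$ for every $\lambda$. For $z$ near $1$, $I_z$ is a quadratic polynomial with positive leading coefficient. So for each $K$ the sets $\{I_z\le K\}$ are compact and decrease to the empty set, and they are eventually empty. Thus $\min_\lambda I_z\to\infty$, which proves (iv).
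\end{proof}

\subsection{The order of the total weights}
Write $A=\sum\alpha_nz^n$, $B=\sum\beta_nz^n$ and $z_n=1-1/n$.

\begin{lemma}\label{lem:coef}
For large $n$ we have $\alpha_n\asymp A(z_n)/n$ and $\beta_n\le CB(z_n)/n$. Moreover $t_{n+1}/t_n\to1$.
\end{lemma}
\begin{proof}
\emph{Step 1: complex values.} Let $j<b$. Under $\P_{j,z}$ the variable $N=|\tau|-j$ has factorial moments $z^kr_j\cdots r_{j+k-1}$, so $\E N^4\le Cr_j/s^3$. With an independent copy $N'$, Lemma~\ref{lem:var}(ii) gives
\[
1-\frac{|T^{(j)}(ze^{i\vartheta})|^2}{T^{(j)}(z)^2}=\E\big(1-\cos\vartheta(N-N')\big)\ge r_j\Big(\frac{c\vartheta^2}s-\frac{C\vartheta^4}{s^3}\Big).
\]
Fix a small $\eps>0$. For $0<|\vartheta|\le\eps/2$ and $z=1-|\vartheta|/\eps$ we get, using convexity in the last step,
\begin{equation}\label{eq:complex}
|T^{(j)}(ze^{i\vartheta})|\le T^{(j)}(z)-c|\vartheta|T^{(j+1)}(z)\le T^{(j)}(z-c|\vartheta|)\qquad(j<b).
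\end{equation}
For $\eps/2\le|\vartheta|\le\pi$ the same holds with $z=\frac12$ and a smaller $c$, by compactness and because $t_n>0$ for large $n$.

By~\eqref{eq:ode}, all derivatives of $A$ and $B$ are power series in $T,\dots,T^{(b-1)}$ with non-negative coefficients. So each such derivative $G$ inherits the bound $|G(ze^{i\vartheta})|\le G(z-c|\vartheta|)$. Expanding in Taylor series at $ze^{i\vartheta}$ and at $z-c|\vartheta|$, we obtain $|G(re^{i\vartheta})|\le G(r-c|\vartheta|)$ for $z\le r<1$. For $G=A'''$ and $G=B'''$, the estimate~\eqref{eq:doubling} now yields
\[
|G(z_ne^{i\vartheta})|\le CG(z_n)(1+n|\vartheta|)^{-3}\qquad(|\vartheta|\le\pi),
\]
the range $|\vartheta|<\eps/n$ being trivial.

\emph{Step 2: upper bounds.} Let $p_{n,k}=z_n^k[z^k]G(z)/G(z_n)$ for $k\in\mathbb Z$. Fourier inversion gives
\begin{equation}\label{eq:lip}
p_{n,k}\le C/n,\qquad|p_{n,k+1}-p_{n,k}|\le C/n^2.
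\end{equation}
Taking $k=n-3$ proves both upper bounds.

\emph{Step 3: the lower bound.} Take $G=A'''$ and $n'=\lfloor n/K\rfloor$ with a large constant $K$. The law $p_{n',\cdot}$ has mean at most $Cn'\le n/4$, so $p_{n',k}\ge c/n$ for some $k\le n/2$. By~\eqref{eq:lip}, such a bound holds on an interval of length proportional to $n$. Using~\eqref{eq:doubling}, we find $\eps_1>0$ and an interval in $[0,n]$ of length at least $\eps_1n$ on which
\begin{equation}\label{eq:good}
\alpha_k\ge cA(z_n)/n.
\end{equation}
Next, $\frac12B(1-K/m)\le\sum_{i\le m}\beta_i\le CB(z_m)$ for large $m$, the first bound by Markov's inequality. So $\sum_{i\le m}\beta_i\asymp m^b$. Hence, for some $\eps_2>0$, the $\beta_i$ with $\eps_2n\le i+b\le\eps_1n$ sum to at least $cn^b$. The equation $A^{(b)}=BA$ reads $k^{\underline b}\alpha_k=\sum_i\beta_i\alpha_{k-b-i}$, and therefore
\[
\alpha_k\ge c\min\{\alpha_{k-i}:\eps_2n\le i\le\eps_1n\}\qquad(\eps_1n\le k\le n).
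\]
So the interval in~\eqref{eq:good} can be extended to the right by $\lfloor\eps_2n\rfloor$ at the cost of a constant factor. After a bounded number of steps it contains $n$. Finally, $p_{n,n-3}\ge c/n$ and~\eqref{eq:lip} give $\alpha_{n+1}/\alpha_n\to1$.
\end{proof}

\subsection{From random size to fixed size}
Let $\P_n$ be $\P_{b+1,z_n}$ conditioned on $|\tau|=n$. Under $\P_n$ the tree is distributed as $\boldsymbol\tau_n$. For an $x$-additive $Z$ put
\[
\|Z\|^2=\limsup_{z\uparrow1}\big(|D(z)|+|\eta(z)|^2/s\big).
\]

\begin{lemma}\label{lem:transfer}
There are $C,\delta>0$, independent of $x$ and $Z$, such that for all $t>0$ and $0<\eps\le\frac14$,
\[
\limsup_{n\to\infty}\P_n\{|Z|>t\sqrt n\}\le C\Big(\eps^\delta+\frac{\|Z\|^2}{\eps t^2}\Big).
\]
\end{lemma}
\begin{proof}
Take $z=z_n$ and $\P=\P_{b+1,z}$. By (B2), $Z=g+Z_1+Z_2$, where $Z_1$ comes from the branch containing label $b+1$ and $Z_2$ from the other branches. We have
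\[
\E K^*=\frac{qr_b}{r_0}\le\frac C{sr_0},\qquad\E K^*(K^*-1)=\frac{T^2\varphi'''(T)}{\varphi'(T)}\le\frac{B''}{r_0^2B}\le\frac C{(sr_0)^2}.
\]
As $sr_0\le C$, this gives $\E Z_2^2\le Cn(|D|+|\eta|^2/s)$. The same bound holds for $\E Z_1^2$, up to a term $2\Gamma^2$. For $b\ge2$ this is immediate, and for $b=1$ it follows from~\eqref{eq:Sigma}.

Let $M_1+1$ and $M_2$ be the sizes of the two parts. They are independent, with $\P\{M_1=k\}=\alpha_kz^k/A(z)$ and $\P\{M_2=k\}=\beta_kz^k/B(z)$. By Lemma~\ref{lem:coef} and~\eqref{eq:doubling}, for large $n$,
\[
\P\{|\tau|=n\}\ge\frac cn,\qquad\P\{M_i=k\}\le\frac Ck\quad(1\le k\le n),\qquad\P\{M_i\le\eps n\}\le C\eps^\delta.
\]
The last bound uses $\sum_{k\le m}\alpha_k\le CA(z_m)$ and its analogue for $B$. Let $F$ be an event determined by the first part. We condition on $M_1+M_2=n-b-1$ and distinguish $M_2\le\eps n$ from $M_2>\eps n$. This gives
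\[
\P_n(F)\le Cn\Big(\P\{M_2\le\eps n\}\,\frac Cn+\P(F)\,\frac C{\eps n}\Big)\le C\Big(\eps^\delta+\frac{\P(F)}\eps\Big).
\]
The same holds for the second part. Now apply Chebyshev's inequality to $Z_1$ and $Z_2$.
\end{proof}

\section{Fluctuations of additive functionals}\label{sec:clt}
\begin{theorem}[Criterion for the central limit theorem]\label{thm:clt}
Let $\varphi$ be regular, let $X$ have a bounded toll, and let $J(X)$ be given by~\eqref{eq:J}.
\begin{enumerate}
\item If $J(X)<\infty$, then $(X_n-\mu n)/\sqrt n\claw\mathcal N(0,\sigma^2)$ for some $\sigma^2\in[0,\infty)$. For a node statistic, $\sigma^2\ge\sup_{\rho/2\le z<\rho}V(z)$, which is positive unless $X_n$ is constant for every $n$.
\item If $J(X)=\infty$, then $\sup_{a\in\R}\P\{|X_n-a|\le K\sqrt n\}\to0$ for every $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the Cram\'er--Wold device, finitely many functionals with $J<\infty$ are jointly asymptotically normal.
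\end{remark}

\begin{proof}
We may assume that $\mu=0$ and $|f|\le1$. Fix $x$. For an open node $v$ with $j=j(v)$ put
\[
\xi_v=X(\tau_v)-\E_{j,x}X,\qquad\zeta_v=|\tau_v|-j-xr_j(x).
\]
By (B3) these are centred given $\cG$, before we condition on the size. Let $S$, $H$ and $W$ be the sums of $\xi_v$, $\zeta_v$ and $r_{j(v)}(x)$ over the open nodes, and let $Y=X-S$.

The functional $H$ is $x$-additive with $\Gamma=0$ and $\eta=0$. Lemma~\ref{lem:var}(i),(ii) give
\begin{equation}\label{eq:H}
\|H\|^2\le C/(1-x).
\end{equation}
So $H/\sqrt n$ is tight under $\P_n$, by Lemma~\ref{lem:transfer}. The number of labels that are not early equals $H+xW$, and under $\P_n$ it is binomial with parameters $n-b-1$ and $x/z_n$. Hence $W/n\to1$ in probability. Also, under $\P_n$ the top determines $H$.

Given $\cG$, the pairs $(\xi_v,\zeta_v)$ are therefore independent pairs conditioned on the value of $\sum\zeta_v$. Let $n(\sigma_{ik})_{i,k=1,2}$ be the sum of their covariance matrices before this conditioning. We claim that, for fixed $x,t,K$ and uniformly on $\{\frac12\le W/n\le2,\ |H|\le K\sqrt n\}$,
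\begin{equation}\label{eq:cond}
\E_n\big(e^{itS/\sqrt n}\mid\cG\big)=\exp\Big(it\,\frac{\sigma_{12}H}{\sigma_{22}\sqrt n}-\frac{t^2}2\Big(\sigma_{11}-\frac{\sigma_{12}^2}{\sigma_{22}}\Big)\Big)+o(1).
\end{equation}
In proving this, constants may depend on $x$ and $K$. The left side is $\Lambda(t)/\Lambda(0)$, where
\[
\Lambda(t)=\int_{|y|\le\pi\sqrt n}e^{-iyH/\sqrt n}\prod_v\E\,e^{i(t\xi_v+y\zeta_v)/\sqrt n}\,dy.
\]
There are $\asymp n$ factors, and they come from $b$ fixed centred laws with finite variance. For fixed $y$ the product is thus $\exp(-\frac12(\sigma_{11}t^2+2\sigma_{12}ty+\sigma_{22}y^2))+o(1)$. Apply $1-\cos(u+u')\ge\frac12(1-\cos u')-(1-\cos u)$ to the symmetrized pairs. Since each $\zeta_v$ has lattice span $1$, the product is bounded by $e^{Ct^2-cy^2}$ on the whole range. By dominated convergence, $\Lambda(t)$ is a Gaussian integral up to $o(1)$. As $\sigma_{22}\asymp1$, we have $\Lambda(0)\ge c$, and~\eqref{eq:cond} follows.

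\smallskip

(1) The functional $Y$ is $x$-additive with $\Gamma=1$. It has the same $\eta$ as $X$, and its $D$ vanishes at $z=x$, where the root is open. By Lemma~\ref{lem:var}(i),(iii), $\|Y\|\to0$ as $x\uparrow1$.

From now on $D$, $m_j$ and $\Delta$ refer to $X$. The number $n\sigma_{11}/W$ is a weighted mean of the $D_j(x)$, which tend to $\sigma^2$. Further, $\Cov_{j,x}(X,|\tau|)=xr_j(m_{j+1}-m_j)$. On $\{\frac12\le W/n\le2\}$ we get $|\sigma_{12}|\le C|\Delta(x)|^{1/2}$ and $\sigma_{22}\ge c/(1-x)$, with constants independent of $x$. With $\eps_x=(1-x)|\Delta(x)|$, which tends to $0$,
\[
\frac{\sigma_{12}^2}{\sigma_{22}}\le C\eps_x,\qquad\Big|\frac{\sigma_{12}H}{\sigma_{22}}\Big|\le C|\widehat H|,\qquad\text{where }\widehat H=\sqrt{\eps_x(1-x)}\,H.
\]
By~\eqref{eq:H}, $\|\widehat H\|\to0$. Let $n\to\infty$ and then $x\uparrow1$. Lemma~\ref{lem:transfer} shows that $Y/\sqrt n$ and $\widehat H/\sqrt n$ are negligible in probability. So~\eqref{eq:cond} gives $\E e^{itX_n/\sqrt n}\to e^{-\sigma^2t^2/2}$.

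For a node statistic $g$ is a function of the root degree, and conditioning on this degree gives $\mathcal E\ge0$. By~\eqref{eq:D}, $\min_jD_j$ is then non-decreasing, so $\sigma^2\ge V(z)$. If some $X_n$ is not constant, then $n>b$, and conditioning on the size shows that $V(z)>0$.

\smallskip

(2) Let $\overline Y$ be the mean of $Y$ given $\cG$ under the product law in (B3). Then $Y-\overline Y$ is $x$-additive with $\Gamma=2$, $\eta=0$ and $D(x)=0$. Hence $\|Y-\overline Y\|^2\le C\sqrt{1-x}$. Moreover,
\[
\sigma_{11}-\frac{\sigma_{12}^2}{\sigma_{22}}=\min_\lambda\frac1n\sum_v\Var(\xi_v-\lambda\zeta_v)\ge\frac Wn\,V(x).
\]
Esseen's inequality \cite[Chapter~III]{Petrov} states that $\sup_a\P\{|\xi-a|\le K\}\le CK\int_{-1}^1|\E e^{it\xi}|\,dt$ for $K\ge1$. We apply it to $S/\sqrt n$ given $\cG$ and use~\eqref{eq:cond}. Since $X=\overline Y+S+(Y-\overline Y)$,
\[
\limsup_n\sup_a\P_n\{|X-a|\le K\sqrt n\}\le\frac{C(K+1)}{\sqrt{V(x)}}+\limsup_n\P_n\{|Y-\overline Y|>\sqrt n\}.
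\]
Both terms tend to $0$ as $x\uparrow1$, by Lemmas~\ref{lem:var}(iv) and~\ref{lem:transfer}.
\end{proof}

\section{Gaussian limit laws for almost all weights}
\subsection{Node types}
Let $X$ be a node statistic. Multiplying the weight of each tree by $e^{\theta X}$ gives again a family of bucket increasing trees, which we call the \emph{$\theta$-tilted family}.

\begin{theorem}[The phase change is exceptional]\label{thm:ae}
Let $\varphi$ be regular.
\begin{enumerate}
\item Let $b\ge2$. For Lebesgue-almost all $(\psi_1,\dots,\psi_{b-1})\in(0,\infty)^{b-1}$ there are constants $\mu_k$ and a positive definite matrix $\boldsymbol\Sigma$ such that
\[
\Big(\frac{N_{n,k}-\mu_kn}{\sqrt n}\Big)_{1\le k<b}\claw\mathcal N(0,\boldsymbol\Sigma).
\]
\item For any bucket weights and any node statistic $X$, we have $J(X)<\infty$ in the $\theta$-tilted family for almost all $\theta\in\R$. For these $\theta$, Theorem~\ref{thm:clt}\textup{(1)} applies.
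\item If $\varphi$ ranges over the polynomials of degree $d\ge2$, then for almost all weights in $(0,\infty)^{b+d}$ the numbers of nodes of all types are jointly asymptotically normal on the scale $\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The count $N_{n,b}$ is determined by the others, since $\sum_kkN_{n,k}=n$.
\end{remark}

\begin{proof}
We start with (2). Tilting multiplies $\varphi$ by a constant and adds a polynomial. This preserves $R$ and regularity: polynomials remain polynomials, and otherwise the added terms are negligible in $\varphi,\varphi',\varphi''$ as $t\uparrow R$.

Let $T_\theta$ be the generating function of the tilted family and let $0<y<R$. By Lemma~\ref{lem:rho} there is a unique $z_y(\theta)\in(0,\rho_\theta)$ with $T_\theta(z_y)=y$. The function $F_y=-\log z_y$ is smooth, and
\[
\sum_nt_n\,\E\,e^{\theta X_n-nF_y(\theta)}=y.
\]
We differentiate this identity twice. With moments taken under the law $\P_{0,z_y}$ of the tilted family,
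\[
F_y'=\frac{\E X}{\E|\tau|},\qquad F_y''=\frac{\Var(X-F_y'|\tau|)}{\E|\tau|}\ge V_\theta(z_y),
\]
because $\E|\tau|=z_yr_0\le\rho_\theta r_0$. Since $|F_y'|\le\sup|f|$, we get
\[
\int_\R F_y''(\theta)\,d\theta\le2\sup|f|\qquad\text{for every }y.
\]
Let $y\uparrow R$ along a sequence. By Fatou's lemma, the set of $\theta$ with $F_y''(\theta)\to\infty$ is null. As $z_y\uparrow\rho_\theta$, Lemma~\ref{lem:var}(iv) shows that this set contains every $\theta$ with $J(X)=\infty$.

Tilting by the number of nodes of one type changes only the weight of that type. In the space of the logarithms of the weights, the set where $F_y''\to\infty$ for this statistic is a Borel set. It meets every line in the corresponding coordinate direction in a null set, so it is null by Fubini's theorem. Theorem~\ref{thm:clt} now gives the convergence in (1) and (3).

Suppose that $\sum_{k<b}c_kN_{n,k}$ has limiting variance $0$, and put $c_b=0$. By Theorem~\ref{thm:clt}(1), this sum is constant for every $n$. Moving one unit of capacity between two leaves shows that $c_{k+1}-c_k$ does not depend on $k$. So the sum is a multiple of $b\sum_{k\le b}N_{n,k}-n$. By Remark~\ref{rem:sizes} the multiple is zero, and $\boldsymbol\Sigma$ is positive definite.
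\end{proof}

\subsection{All bounded tolls at once}
\begin{theorem}\label{thm:all}
In each of the following cases $J(X)<\infty$, and hence $(X_n-\mu n)/\sqrt n\claw\mathcal N(0,\sigma^2)$, for every bounded toll.
\begin{enumerate}
\item $b\le3$, $\varphi$ is regular, and the bucket weights are arbitrary.
\item $b\ge4$, $\varphi$ is classical, and $(\psi_k)\in(0,\infty)^{b-1}$ lies outside a set of Hausdorff dimension at most $b-2$ that depends only on $b$ and $\varphi$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $b=1$, part (1) applies to every polynomial variety of~\cite{BFS} with $T_n>0$ for large $n$. The central limit theorems of~\cite{HJ,RW} concern the varieties with a growth process. In~\cite{RW} the toll must moreover tend to a constant in mean.
\end{remark}

For part (2) we use two results on dynamical systems.

\emph{The Poincar\'e--Bendixson theorem of Mallet-Paret and Smith} \cite[Main Theorem and Theorem~4.1]{MPS}. Let $\dot u_j=F_j(u_j,u_{j+1})$, with indices modulo $b$, be a smooth system on $(0,\infty)^b$ with $\partial F_j/\partial u_{j+1}>0$. Suppose that it has a unique equilibrium $u^*$ and that $\det(-DF(u^*))<0$. If a forward orbit stays in a compact subset, then its limit set is $\{u^*\}$ or a periodic orbit.

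\emph{The centre-stable manifold theorem} \cite[Theorem~III.7]{Shub}. Suppose that the derivative of a local diffeomorphism at a fixed point has $k$ eigenvalues outside the closed unit disc. Then the points whose forward iterates all stay in a small neighbourhood lie on a $C^1$ disc of codimension $k$.

\begin{proof}
It suffices to find $\nu\in(\frac12,1)$ such that, in the normalization $\rho=1$,
\begin{equation}\label{eq:gap}
\osc\big(\Phi(z,y)v\big)\le C\Big(\frac{1-z}{1-y}\Big)^\nu\osc v\qquad(\tfrac12\le y\le z<1).
\end{equation}
Indeed, let $\mu=0$. Then~\eqref{eq:duhamel} gives $\osc\eta=O(s^\nu)$. It also shows that the limit $0$ of $\eta$ lies within $O(s)$ of the interval $[\min_j\eta_j(z),\max_j\eta_j(z)]$. So $|\eta|=O(s^\nu)$ and $J<\infty$.

\smallskip

(1) For $b=1$ there is nothing to prove. Let $v'=Qv$ and $d_j=v_j-v_0$. For $b=2$ we have $d_1'=-(r_1+r_2)d_1$. For $b=3$, by~\eqref{eq:order},
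\[
\tfrac12(d_1^2+d_2^2)'=-(r_1+r_2)d_1^2-r_3d_2^2+(r_2-r_1)d_1d_2\le-\Big(\frac{r_1+r_2}2-4\Big)(d_1^2+d_2^2).
\]
Now $r_1+r_2=(\log T'T'')'$ and $T'T''\asymp A^2/s$. So~\eqref{eq:gap} follows from~\eqref{eq:doubling}.

\smallskip

(2) Here we keep $\varphi$ fixed and do not normalize $\rho$. In the notation of Example~\ref{ex:classical}, $\varphi'=c_0\varphi^q$ with a constant $c_0>0$, and $q(b+\kappa)=b$. Put
\[
u_j(t)=e^{-(\kappa+j)t}\,T^{(j)}(\rho-e^{-t}),\qquad1\le j\le b,\quad t\ge-\log\rho.
\]
These functions solve a system that does not involve the bucket weights:
\begin{equation}\label{eq:cyclic}
\dot u_j=-(\kappa+j)u_j+u_{j+1}\quad(1\le j\le b),\qquad u_{b+1}:=c_0u_b^qu_1.
\end{equation}
By Lemma~\ref{lem:growth}, $c_0(T^{(b)})^q=B\asymp(\rho-z)^{-b}$ and $r_j\asymp(\rho-z)^{-1}$. So the orbit stays in a compact subset of $(0,\infty)^b$. The system has exactly one equilibrium there, given by $u_{j+1}=(\kappa+j)u_j$ for $1\le j\le b$. At this point
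\[
\det(-DF)=\kappa^{\overline b}-(\kappa+1)^{\overline b}=-b(\kappa+1)^{\overline{b-1}}<0.
\]
Hence the limit set $\Omega$ of our orbit is the equilibrium or a periodic orbit. Let $p$ be its period, with $p=1$ for the equilibrium.

Along any solution of~\eqref{eq:cyclic} consider
\begin{equation}\label{eq:v}
\dot v_j=\frac{u_{j+2}}{u_{j+1}}(v_{j+1}-v_j)\qquad(0\le j<b,\ v_b=v_0).
\end{equation}
Along our orbit this is $v'=Qv$ in the time $t$. If $\chi$ solves the variational equation of~\eqref{eq:cyclic}, differentiation shows that $v_j=e^{-t}\chi_j/u_{j+1}$, $1\le j\le b$, solves~\eqref{eq:v}. So the monodromy matrix of $\Omega$ is similar to $e^pP$, where the stochastic matrix $P$ is the period map of~\eqref{eq:v}.

Suppose that $P$ has spectral radius at most $e^{-p}$ on $\R^b/\R\one$. For some large $L$, equation~\eqref{eq:v} then contracts $\osc$ by a factor less than $e^{-3L/4}$ over time $L$, from any starting point in $\Omega$. By continuity the same holds along our orbit at all large times. This gives~\eqref{eq:gap} with $\nu=\frac34$.

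Otherwise we call $\Omega$ \emph{bad}. Counting $e^p$, it then has at least two multipliers outside the closed unit disc. Apply the centre-stable manifold theorem to a Poincar\'e return map, or to the time-one map at the equilibrium. We obtain an open set $O_\Omega\supset\Omega$ such that the points whose forward orbit stays in $O_\Omega$ lie in countably many $C^1$ manifolds of dimension at most $b-2$. The bad orbits form a separable space in the Hausdorff metric. So we can select countably many of the $O_\Omega$ such that each bad orbit is contained in one of them. Pulling back by the flow over integer times, we see that the initial points with a bad limit set form a set of dimension at most $b-2$. Finally, the bucket weights are a smooth function of the initial point, because there $u_b=\rho^{\kappa+b}\varphi_0$ and $u_k=\rho^{\kappa+k}\psi_k$ for $k<b$. Smooth maps do not increase Hausdorff dimension.
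\end{proof}

\section{Applications}
\subsection{Growth processes as critical points}
For the three growth processes, $T'(z)=(1-z/\rho)^{-1-\kappa}$. The indicial equation $\lambda^{\overline b}=(1+\kappa)^{\overline b}$ has simple roots with $1+\kappa=\lambda_1>\Re\lambda_2\ge\dots\ge\Re\lambda_b$; see~\cite{KP20}. Our criterion recovers the threshold known from urn theory, and it describes the neighbouring families.

\begin{coroll}
Consider one of the three growth processes with $b\ge2$, and let $\psi^*$ be its bucket weights. All $N_{n,k}$ have $J<\infty$ if and only if $\Re\lambda_2-\kappa<\frac12$. If this fails, as it does for bucket recursive trees with $b\ge27$, then for some $k<b$ the following holds. At $\psi^*$, no centring makes $N_{n,k}/\sqrt n$ tight. For almost all $\psi$ it is asymptotically normal after centring, with variance $\sigma^2(\psi)\in(0,\infty)$. Along these weights $\sigma^2(\psi)\to\infty$ as $\psi\to\psi^*$.
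\end{coroll}
\begin{proof}
For $k<b$ the series $U_k$ of $N_{n,k}$ solves~\eqref{eq:U} with $\gamma=0$, that is, $U^{(b)}=(1+\kappa)^{\overline b}(\rho-z)^{-b}U$. Its initial values are $U_k^{(j)}(0)=\psi_k^*\delta_{jk}$. Together with $T'$ these series form a basis of solutions, and so do the functions $(\rho-z)^{-\lambda_i}$. Hence each $\lambda_i$ with $i\ge2$ occurs in some $U_k$. Up to $O(\rho-z)$, the quotient $\widetilde U_k^{(j)}/T^{(j+1)}$ is a combination of the powers $(\rho-z)^{1+\kappa-\lambda_i}$, $i\ge2$, and for $j=0$ the coefficients are proportional to those of $U_k$. The exponents are distinct, so all $J$ are finite exactly when $1+\kappa-\Re\lambda_2>\frac12$.

Take $k$ with $J=\infty$. Theorems~\ref{thm:clt} and~\ref{thm:ae} give all claims but the last. Changing each $\psi_k$ by a factor in $[e^{-\eps},e^\eps]$ changes the weight of a tree of size $n$ by a factor in $[e^{-\eps n},e^{\eps n}]$. So $\rho$, and $V(z)$ for fixed $z<\rho$, are continuous in $\psi$. Theorem~\ref{thm:clt}(1) gives $\liminf\sigma^2(\psi)\ge V_{\psi^*}(z)$, which is unbounded by Lemma~\ref{lem:var}(iv).
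\end{proof}

\subsection{Initial bucket size and increasing diamonds}
Let $K_n$ be the capacity of the node containing label $n$ in $\boldsymbol\tau_n$. Its limit law for the growth processes was found in~\cite{KP10,KP20}.

\begin{coroll}
Let $\varphi$ be regular, let all $\psi_k$ be positive, and put $\psi_b=\varphi_0$. Let $\mu_k$ be the limit of $N_{n,k}/n$. Then $K_n$ converges in distribution, and $\P\{K_n=k\}\to\rho\,\mu_{k-1}\psi_k/\psi_{k-1}$ for $2\le k\le b$.
\end{coroll}
\begin{proof}
Removing label $n$ gives $T_n\P\{K_n=k\}=(\psi_k/\psi_{k-1})\,T_{n-1}\,\E N_{n-1,k-1}$. Apply Theorem~\ref{thm:lln}, and use $nT_{n-1}/T_n\to\rho$ from Lemma~\ref{lem:coef}.
\end{proof}

By the bijection in~\cite{KP20}, the number of inner nodes of a random increasing diamond is distributed as $N_{n,1}$ for $b=2$ and $\psi_1=1$. It therefore obeys a law of large numbers for every $\varphi$ considered here, and a central limit theorem for every regular $\varphi$.

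\section{Conclusion}
We proved a law of large numbers for general families of bucket increasing trees and an exact criterion for Gaussian fluctuations of order $\sqrt n$ in regular families. For every bucket size, the node types satisfy this criterion for almost all bucket weights. So large buckets alone do not cause the phase change of Mahmoud and Smythe; it also requires exceptional weights.

Some questions remain open. We have not determined the exceptional set, so for a given family with $b\ge4$ the integral $J$ must still be estimated. We expect Theorem~\ref{thm:all}(2) to hold for all polynomial $\varphi$. For degree weights that are not regular, such as $\varphi(t)=1/(1-t)$ with $b\ge2$, we have only the law of large numbers.

\end{document}
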